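\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amssymb, theorem}
\theoremstyle{break}
\theorembodyfont{\itshape}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theorembodyfont{\upshape}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{xmp}[thm]{Example}
\newcommand{\mybox}{\hspace*{\fill}\rule{2mm}{2mm}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\RP}{\mathcal{P}}
\newcommand{\Bc}{B_{\mathrm{comb}}}
\newcommand{\Bt}{B_{\mathrm{top}}}
\newcommand{\eps}{\varepsilon}
\title{Continuity of core entropy and biaccessibility\\by counting paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document} \maketitle

\begin{abstract}
\noindent Jung proved that the core entropy and the biaccessibility
dimension of quadratic polynomials are continuous on every vein of the
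Mandelbrot set $\M$. He also reduced continuity on all of $\M$ to continuity
in the external angle, which was established later by Tiozzo and by
Dudko--Schleicher. A short proof of all three continuity statements is
given here. The dimension is determined, up to an explicit uniform error, by
the number of paths of length $n$ in Thurston's graph of chords, and this
number depends on $n$ entries of the kneading sequence only. The estimate is
carried to $\M$ by the wakes of periodic angles. No determinants,
renormalization, or perturbations of tree maps are needed.
\end{abstract}

\section{Introduction}
The entropy of a real unimodal map can be approached from two sides. Every
lap number gives an upper bound, because lap numbers are sub-multiplicative,
and every horseshoe gives a lower bound \cite{misz}. For a complex polynomial
$f_c(z)=z^2+c$ with $c$ in the Mandelbrot set $\M$, two quantities take the
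place of this entropy; see \textbf{Section~\ref{2}} for the definitions:
\begin{itemize}
\item The core entropy $h(c)$ is the topological entropy on the Hubbard tree.
It is available when this tree is finite, in particular on the veins of $\M$.
\item The biaccessibility dimension $\Bt(c)$ measures the set of angles whose
rays share their landing point with another ray. It is defined for all
$c\in\M$, and it has a combinatorial model $\Bc(\theta)$ for every angle
$\theta$.
\end{itemize}
They satisfy Thurston's relation $h(c)=\log2\cdot\Bt(c)$. Tiozzo \cite{tio1}
obtained continuity on principal veins, and Jung \cite[Theorem~4.9]{jung} on
the closure of every vein. Jung also showed that $\Bt$ is continuous on $\M$,
provided that $\Bc$ is continuous on the circle \cite[Theorem~4.12]{jung}.
This hypothesis was settled by Tiozzo \cite{tio2} and by Dudko--Schleicher
\cite{ds}, with an appendix by Jung. We shall prove the three continuity
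statements together, by carrying out the two-sided approach directly on the
circle of angles.

In \textbf{Section~\ref{3}}, the maximal number $D_n(\theta)$ of paths of
length $n$ from a vertex of Thurston's graph is shown to satisfy
\[ 2^{n\Bc(\theta)}\;\le\;D_n(\theta)\;\le\;
 (n+1)^{2\sqrt{2n}+1}\;2^{n\Bc(\theta)} \ . \]
Continuity of $\Bc$ on $S^1$ follows in three lines (Theorem~\ref{Tangle}).
In \textbf{Section~\ref{4}}, $\Bt(c)$ is enclosed between two values of $\Bc$
at angles that lie in the same wakes of period $\le n$ as $c$. This gives
continuity on $\M$ (Theorem~\ref{Tparam}), by one argument for all parameters,
whether the Julia set is locally connected or not. In
\textbf{Section~\ref{5}}, Thurston's relation and Jung's theorem on veins are
deduced (Theorem~\ref{Tvein}).

The earlier proofs need considerably more. Jung uses semi-continuity theorems
for maps of trees and intervals, such as \cite{lm}, together with
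renormalization and the Yoccoz Theorem. Dudko--Schleicher build on his result
and add surgery of Hubbard trees. Tiozzo develops spectral determinants for
infinite graphs, applies Rouch\'e's Theorem, and handles periodic angles by
coverings of graphs. The passage from angles to $\Bt$ in \cite{jung, ds}
treats the types of parameters separately. Recently Gao \cite{gao} has proved
the more general theorem that the biaccessibility dimension is continuous for
polynomials of every degree, by means of laminations, dendrite models, and a
uniform conformal realization of horseshoes.

The closest precedents of our argument are \cite{tio2} and \cite{gao}. The
graph is due to Thurston \cite{deg}. Its infinite version, the edges called
turns below, and the bound $\sqrt{2n}$ come from Tiozzo's count of
multi-cycles. Closed paths are converted into horseshoes by Gao, and Kewarth
\cite{kew} uses first returns in the same graph to study H\"older exponents.
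Dimensions of angles and of itineraries are compared by Bruin--Schleicher
\cite{bs}. The contribution here is the two-sided estimate for finite $n$,
which replaces the determinant and any separate treatment of periodic angles,
and the short passage to $\M$.

No result of \cite{jung, tio2, ds, gao} enters the proofs. Besides Thurston's
relation and continuity, \cite[Theorem~4.9]{jung} lists two items taken from
separate results of that paper, on level sets and on the dimension of
parameter angles. These two items are neither used nor reproved here, and
H\"older exponents are not discussed.

\section{Background} \label{2}
We fix the notation and state the classical results to be used. Hausdorff
dimension is denoted by $\dim$.

\subsection{Itineraries and biaccessibility} \label{2it}
Let $F(x)=2x$ on $S^1=\mathbb{R}/\mathbb{Z}$. An angle $\theta\in[0,\,1)$
divides the circle into the half-open halves
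$H_1=[\theta/2,\,(\theta+1)/2)$ and $H_0=S^1\setminus H_1$\,. Each of them is
mapped bijectively onto $S^1$, preserving the cyclic order. An angle in $H_i$
has the \emph{symbol} $i$, and the \emph{itinerary} of $x$ lists the symbols
of $x,\,F(x),\,F^2(x),\dots$ The \emph{kneading sequence} $\nu(\theta)$ is
the itinerary of $\theta$. Its $j$-th entry is $1$ when
$2^{j-1}\theta-\theta/2\in[0,\,1/2)$ modulo $1$, so
\begin{equation}\label{eqnu}
 \nu_j(\theta)=1 \quad\Leftrightarrow\quad
 \lfloor(2^j-1)\theta\rfloor \mbox{ is even} \ .
\end{equation}
Call $x$ \emph{precritical}, if $F^j(x)=\theta$ for some $j\ge1$. The angles
whose itineraries begin with a given word of length $n\ge1$ form a
\emph{cylinder} of order $n$.
\begin{itemize}
\item[(C1)] A cylinder of order $n$ is non-empty and consists of at most $n$
arcs of length $\le2^{-n}$, since a pullback into $H_i$ halves the lengths and
cuts at most one arc. In particular, the angles with a given itinerary have
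dimension $0$.
\item[(C2)] The first $n$ symbols jump only at the points of $F^{-j}(\theta)$,
$1\le j\le n$. So an arc of length $<2^{-n}$ meets at most $n+1$ cylinders of
order $n$. As $x_k\to x$, the itineraries have at most two possible limits,
and they converge to the itinerary of $x$ if $x$ is not precritical.
\end{itemize}
For $c\in\M$ denote the filled Julia set by $\K_c$\,. A \emph{ray pair}
consists of two different dynamic rays and a common landing point. It cuts
the plane into two open \emph{sectors}, each lying over an open arc of
angles. By a theorem of Beurling, the angles of the rays landing at any one
point have logarithmic capacity $0$, hence dimension $0$
\cite[Chapter~9]{pom}.

\begin{dfn}[Biaccessibility dimension, as in \cite{bs, jung}] \label{Dbiac}
$1$. A \emph{$\theta$-leaf} is a pair of angles $x\neq y$, which are not
precritical and have the same itinerary. $\Bc(\theta)$ is the dimension of the
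set of endpoints of $\theta$-leaves.

$2$. For $c\in\M$, $\Bt(c)$ is the dimension of the set of angles occurring in
ray pairs.
\end{dfn}

The image of a leaf is a leaf. Since precritical angles are excluded, leaves
do not depend on which endpoints were included in the halves. Therefore the
reflection $x\mapsto-x$ gives
\begin{equation}\label{eqsym} \Bc(-\theta)=\Bc(\theta) \ . \end{equation}
For $\theta=0$ an itinerary determines the binary expansion, so $\Bc(0)=0$.

\subsection{Wakes} \label{2w}
The following facts are due to Douady--Hubbard; proofs are found in
\cite{mil, sch}.
\begin{itemize}
\item[(W1)] The periodic angles in $(0,\,1)$ form pairs $\theta_-<\theta_+$ of
equal period. The two parameter rays of a pair land at a common \emph{root},
and different pairs have different roots. These rays bound an open
\emph{wake} $W$, such that $W\setminus\M$ consists of the parameter rays with
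angles in $I_W=(\theta_-\,,\,\theta_+)$. The orbits of $\theta_\pm$ avoid
$I_W$\,. Any two wakes are nested or disjoint.
\item[(W2)] For $c\in\M$, periodic dynamic rays land at periodic points. A
parameter $c\in\C$ belongs to $W$, if and only if the dynamic rays
$\theta_\pm$ land together at a repelling periodic point. Then the critical
value is in the sector over $I_W$\,.
\item[(W3)] If $c\notin\M$ is on the parameter ray $\theta$, the dynamic rays
of non-precritical angles are unbroken and land. Two of them land together,
if and only if they have the same itinerary with respect to $\theta$.
\end{itemize}

\subsection{Veins and core entropy} \label{2v}
Veins are the regulated arcs in $\M$ leading to the landing points of dyadic
parameter rays. We say that $f_c$ is \emph{topologically finite}, if $\K_c$ is
connected and locally connected, there is no irrationally neutral cycle, and
the critical orbit spans a finite forward-invariant tree $T_c\subset\K_c$ of
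regulated arcs. The \emph{core entropy} $h(c)$ is then the topological entropy
of $f_c$ on $T_c$\,. It is classical that the parameters on the closure of a
vein are topologically finite, see \cite[Section~4]{tio1}; within a hyperbolic
component the tree of the center may be used. This is what gives a meaning to
$h(c)$ on veins. It is needed in Section~\ref{5} only, as are the following
standard results:
\begin{itemize}
\item[(T1)] If $f_c$ is topologically finite, the landing map
$\gamma_c:S^1\to\partial\K_c$ is continuous with finite fibers. Each point of
$T_c\cap\partial\K_c$ that is not an endpoint of $T_c$ receives at least two
rays \cite{mil, thu, tio1}.
\item[(T2)] If $X\subset S^1$ is compact and $F(X)\subset X$, the entropy of
$F$ on $X$ is $\log2\cdot\dim X$ \cite[Proposition~III.1]{fu}.
\item[(T3)] A surjective semi-conjugation of compact metric systems preserves
topological entropy when its fibers are finite \cite{bow}.
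\end{itemize}

\section{Continuity with respect to the angle} \label{3}
Fix $\theta$. The vertices of \emph{Thurston's graph} are the ordered pairs
$(a,\,b)$ of angles, where $a=b$ is allowed. The edges imitate the image of an
arc, which is folded at the critical value when it contains the critical
point:
\begin{itemize}
\item If $a,\,b\in H_i$\,, there is one edge $(a,\,b)\to(2a,\,2b)$, with the
label $i$.
\item Otherwise there are two edges. The edge $(a,\,b)\to(\theta,\,2b)$ is
labeled by the symbol of $b$. The edge $(a,\,b)\to(\theta,\,2a)$ is labeled by
the symbol of $a$ and is called a \emph{turn}.
\end{itemize}
A path from a given vertex is determined by its labels, and also by the times
of its turns. Let $D_n(\theta)$ be the maximal number of paths of length $n$
with a common initial vertex. Clearly $D_{n+m}\le D_nD_m$\,. By induction, the
labels of the paths of length $n$ from $(a,\,b)$ depend only on the first $n$
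symbols in the itineraries of $a$, $b$, and $\theta$. Since all cylinders are
non-empty, \emph{$D_n(\theta)$ depends only on
$\nu_1(\theta),\dots,\nu_n(\theta)$}.

\begin{xmp}[A dyadic angle]
For $\theta=1/4$ there is one edge from $(1/4,\,1/2)$ to $(1/2,\,0)$, and there
are two edges from there to $(1/4,\,0)$. The last vertex has a loop and a turn
leading back to the first one. The growth rate $\lambda$ of these paths
satisfies $\lambda^3=\lambda^2+2$, the familiar equation for the core entropy
$\log\lambda$ at this angle.
\end{xmp}

\subsection{Chords and leaves} \label{3ch}
Write $ab$ for the closed chord of the unit disk joining $a$ and $b$. Two
chords \emph{meet} if they have a common point. They \emph{cross} if their four
endpoints are distinct and alternate on the circle.

\begin{lem}[Chords along an edge] \label{Lchord}
Suppose $x\neq y$ belong to $H_i$\,, and set $x'=2x$, $y'=2y$.

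$1$. If $xy$ meets $ab$, there is an edge $(a,\,b)\to(a',\,b')$ with the label
$i$, and $x'y'$ meets $a'b'$.

$2$. If there is such an edge and $x'y'$ crosses $a'b'$, then $xy$ crosses
$ab$.
\end{lem}

\textbf{Proof:} If $a,\,b\in H_i$\,, both claims hold because $F$ is injective
on $H_i$ and preserves the cyclic order. If $a,\,b\notin H_i$\,, neither
hypothesis is satisfied. So suppose, say, $a\in H_i$ and $b\notin H_i$\,; then
$\{a',\,b'\}=\{\theta,\,2a\}$. Let $J\subset H_i$ be the closed arc between $x$
and $y$. The chord $xy$ meets $ab$ precisely when $a\in J$, and crosses it
precisely when $a$ is interior to $J$. The arc $F(J)$ is bounded by $x'$ and
$y'$, and $\theta$ is not in its interior. So $a\in J$ implies that $x'y'$
meets $a'b'$. If these two chords cross, then $\theta\notin F(J)$, so $2a$ is
interior to $F(J)$ and $a$ is interior to $J$. \mybox

Applying item~1 repeatedly gives:
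\begin{itemize}
\item[$(*)$] If a leaf meets $ab$, its itinerary labels an infinite path from
$(a,\,b)$, and its $j$-th image meets the chord of the $j$-th vertex.
\end{itemize}
A \emph{core leaf} is a leaf meeting some chord with both endpoints in the
orbit $\{\theta,\,2\theta,\,4\theta,\dots\}$. By $(*)$, the image of a core
leaf is a core leaf.

\subsection{The two-sided estimate} \label{3est}
\begin{thm}[Paths and dimension] \label{Test}
For every $\theta\in[0,\,1)$ and $n\ge1$ we have, with $B=\Bc(\theta)$,
\[ 2^{nB}\;\le\;D_n(\theta)\;\le\;(n+1)^{2\sqrt{2n}+1}\;2^{nB} \ . \]
Moreover, the endpoints of core leaves have the full dimension $B$.
\end{thm}

\textbf{Proof:} Let $B'\le B$ be the dimension of the endpoints of core
leaves, and set $v_k=(\theta,\,2^k\theta)$ for $k\ge1$. We shall prove the left
inequality for $B$ and the right one for $B'$. Then $n\to\infty$ gives $B=B'$.

1. \emph{We have $2^{nB}\le D_n$\,.} Every leaf meets one of the countably many
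chords with rational endpoints. By $(*)$ and (C1), the endpoints of the leaves
meeting a fixed chord are covered by $nD_n$ arcs of length $\le2^{-n}$. Thus
$B\le\lim\frac1n\log_2D_n$\,, and by sub-multiplicativity this limit is the
infimum of the sequence.

2. \emph{There are at most $2^{mB'}$ closed paths of length $m$ based at
$v_k$\,.} Denote their number by $Z$ and assume $Z\ge2$. Writing
$v_k=(a,\,b)$, we have $a\neq b$, so we can fix a chord crossing $ab$. The
labels of the closed paths are $Z$ different words of length $m$. Let $E$ be
the set of infinite concatenations of these words.

Given $e\in E$, pull the fixed chord back along the first $jm$ symbols of $e$.
By Lemma~\ref{Lchord}.2, the resulting chord $x_jy_j$ crosses $ab$ again. On a
subsequence we have $x_j\to x$ and $y_j\to y$, while the itineraries of $x_j$
and $y_j$ converge to $e$. By (C2), there are only countably many $e$ for which
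$x$ or $y$ is precritical or belongs to $\{a,\,b\}$. For all other $e$, the
angles $x$ and $y$ have the itinerary $e$ and lie on opposite sides of $ab$. So
$e$ is the itinerary of a core leaf.

Give $E$ the Bernoulli measure with equal weights, which has no atoms. Cover
the endpoints of core leaves by arcs $U_l$\,, and define $n_l$ by
$2^{-m(n_l+1)}\le|U_l|<2^{-mn_l}$. By (C2), the sequences in $E$ that are
itineraries of angles in $U_l$ have measure at most $(mn_l+1)Z^{-n_l}$. For
$0<s<\frac1m\log_2Z$ this is at most $K|U_l|^s$, with $K$ independent of the
arc. Summation gives $\sum|U_l|^s\ge1/K$, hence $B'\ge s$. This proves the
claim.

3. \emph{A path consists of few closed paths.} Consider the paths of length $n$
from a given vertex. After a turn the first coordinate is $\theta$, and every
edge other than a turn either doubles this coordinate or resets it to $\theta$.
Therefore:
\begin{center}
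a turn coming $m$ steps after the previous turn ends at some $v_k$ with
$k\le m$.
\end{center}
Let $t_0$ be the time of the first turn. Recursively, let $s_i$ be the time of
the first turn after $t_{i-1}$\,; it ends at a vertex $v_{k_i}$ with
$k_i\le s_i-t_{i-1}$\,. Let $t_i\ge s_i$ be the time of the \emph{last} turn
ending at this same vertex. The recursion stops when $t_q$ is the last turn of
the path. By the choice of the $t_i$\,, the vertices
$v_{k_1},\dots,v_{k_q}$ are distinct. Then so are the positive integers
$k_i$\,, and
\[ \frac{q^2}2\;\le\;k_1+\dots+k_q\;\le\;\sum_{i=1}^q(s_i-t_{i-1})
 \;\le\;n \ . \]
So there are at most $(n+1)^{2\sqrt{2n}+1}$ possible lists
$(t_0,s_1,t_1,\dots,s_q,t_q)$, including the empty list for the path without
turns. During the time interval $(s_i\,,\,t_i]$ the path follows a closed path
based at $v_{k_i}$\,. Outside of these intervals, the list prescribes the
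turns and thereby all edges. By step~2, at most
$\prod2^{(t_i-s_i)B'}\le2^{nB'}$ paths have the same list. \mybox

Set $\eps_n=\frac1n(2\sqrt{2n}+1)\log_2(n+1)$, so $\eps_n\to0$.

\begin{thm}[Continuity on $S^1$, Tiozzo and Dudko--Schleicher] \label{Tangle}
If $\nu(\theta)$ and $\nu(\theta')$ have the same first $n$ entries, then
$|\Bc(\theta)-\Bc(\theta')|\le\eps_n$\,. The function $\Bc$ is continuous on
$S^1$.
\end{thm}

\textbf{Proof:} Both values lie in $[d-\eps_n\,,\,d]$ for the same number
$d=\frac1n\log_2D_n$\,. By (\ref{eqnu}), every $\nu_j(\theta)$ is continuous
from the right, hence so is $\Bc$\,. By the symmetry (\ref{eqsym}), it is
continuous from the left as well. \mybox

\section{Continuity with respect to the parameter} \label{4}
A leaf is called \emph{aperiodic}, if its itinerary is not eventually
periodic. By (C1), discarding the other leaves does not change any dimension.
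Throughout, $\theta_\pm$ are the angles of the wake $W$ under consideration.

\subsection{From leaves to ray pairs} \label{4low}
\begin{lem}[Leaves at a wake] \label{Lwake}
$1$. If the orbit of $x$ avoids $I_W$\,, its itinerary is the same for all
$\theta\in(\theta_-\,,\,\theta_+]$.

$2$. For these $\theta$, no aperiodic $\theta$-leaf meets the chord
$\theta_-\theta_+$\,.
\end{lem}

\textbf{Proof:} 1. An angle $u\in[0,\,1)$ has the symbol $1$ when
$2u-1<\theta\le2u$. So its symbol is continuous from the left in $\theta$, and
jumps only at $\theta=F(u)$.

2. By (W2) and (W3), $\theta_-$ and $\theta_+$ have the same itinerary for
$\theta\in I_W$\,, and by item~1 also for $\theta=\theta_+$\,. So there is only
one infinite path from $(\theta_-\,,\,\theta_+)$, and its labels are periodic.
Now apply $(*)$. \mybox

The persistence of ray pairs in a wake is the usual reason for monotonicity of
the entropy, cf.~\cite{dou, jung}. We need it in the following form:

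\begin{lem}[Lower bound] \label{Llow}
For $c\in W\cap\M$ we have $\Bt(c)\ge\Bc(\theta_+)$.
\end{lem}

\textbf{Proof:} By Theorem~\ref{Test}, it suffices to show that every aperiodic
core leaf $xy$ for $\theta_+$ gives a ray pair of $f_c$\,. By
Lemma~\ref{Lwake}.2, such a leaf has both endpoints in $I_W$ or none. The first
case is impossible, because the leaf meets a chord with endpoints in the orbit
of $\theta_+$\,, which avoids $I_W$\,. The same applies to all images of the
leaf, so the orbits of $x$ and $y$ avoid $I_W$\,.

Hence the rays $x$ and $y$ are unbroken for all $c\in W$. Their points of
potential $r$ depend holomorphically on $c$, and they are locally bounded in
$c$, uniformly for $0<r\le1$. For $c$ in the open set $W\setminus\M$, both
points tend to the same limit as $r\to0$, by Lemma~\ref{Lwake}.1 and (W3). By
Vitali's Theorem they do so for all $c\in W$. \mybox

\subsection{From ray pairs to leaves} \label{4up}
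Fix $c\in\M$ and write $f=f_c$\,. If a ray pair does not land at $c$, the open
arc whose sector contains $c$ is called its \emph{$c$-arc}.

\begin{lem}[Ray pairs and the critical value] \label{Lpairs}
There is a forward-invariant family $\RP$ of ray pairs, whose angles have
dimension $\Bt(c)$ and whose landing points are neither periodic nor equal to
$0$ or $c$, with these properties:

$1$. The shorter arc $(x,\,y)$ of a pair in $\RP$ has length $<1/2$. The sector
over it omits $0$, and for the image pair, the sector over $(2x,\,2y)$ omits
$c$.

$2$. There is an angle $\theta$ that lies in the $c$-arc of every pair in
$\RP$, and in $\overline{I_W}$ for every wake $W\ni c$.
\end{lem}

\textbf{Proof:} Set $c_*=c$ if $c\in\partial\K_c$\,. Otherwise let $c_*$ be a
non-periodic boundary point of the Fatou component containing $c$. In both
cases $c_*\in\partial\K_c$ is not periodic. Choose escaping points tending to
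$c_*$\,, whose external angles converge to some $\theta$. If a ray pair does
not land at $c_*$\,, then $c$ and $c_*$ are in the same sector, so $\theta$ is
in the closure of the $c$-arc. By (W2), this applies to $I_W$ when $c\in W$.

Consider the countably many points whose orbit contains $c_*$\,, a periodic
point, or the landing point of the ray $\theta$ if it exists. Let $\RP$ consist
of the ray pairs landing elsewhere. By Beurling's theorem their angles have
dimension $\Bt(c)$. None of them lands at $0$ or $c$, so $\RP$ is forward
invariant. None of them has the angle $\theta$, which completes item~2.

A pair in $\RP$ is disjoint from its image under $z\mapsto-z$. So its shorter
arc $(x,\,y)$ has length $<1/2$, and the sector $S$ over this arc is disjoint
from $-S$. Thus $0\notin S$, and $f$ maps $S$ conformally onto the sector over
$(2x,\,2y)$. This sector omits $c$, whose only preimage is $0$. \mybox

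Item~1 has the following consequence:
\begin{itemize}
\item[$(**)$] If an angle $\theta'$ lies in the $c$-arc of every pair in a
forward-invariant subfamily of $\RP$, then all of these pairs are
$\theta'$-leaves.
\end{itemize}
Indeed, $\theta'\notin[2x,\,2y]$, so the arc $[x,\,y]$ contains no preimage of
$\theta'$ and lies in the interior of one half. The same holds for all images
of the pair.

The next lemma is a pullback argument of the kind known from puzzles; see
\cite{zeng, gao} for other landing criteria.

\begin{lem}[A ray pair forces a wake] \label{Lforce}
Suppose $\theta_-<x<\theta<y<\theta_+$\,, and the rays $x$ and $y$ land together
at a non-periodic point. If the sector $S$ over $(x,\,y)$ contains $c$, and the
itinerary of $x$ with respect to $\theta$ is not periodic, then $c\in W$.
\end{lem}

\textbf{Proof:} The other sector $U=\C\setminus\overline S$ is simply connected
and omits $c$. So $f$ has two inverse branches $g_0,\,g_1$ on $U$. Since
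$\theta\in(x,\,y)$, they can be numbered such that the rays in $g_i(U)$ have the
symbol $i$. For finite words $u$ define open sets by
\[ \Omega_\emptyset=U \ , \qquad \Omega_{iu}=U\cap g_i(\Omega_u) \ . \]
These sets decrease when a word is extended to the right.

Since the landing point is not periodic, each connected set $f^j(\partial S)$,
$j\ge1$, is disjoint from $\partial S$ and lies in $U$ or in $S$. So
$g_i(\Omega_u)$ either contains the whole curve $\partial S$ or is disjoint from
it. The first case can occur only if the itinerary of $x$ begins with $iu$. By
induction every $\Omega_u$ is connected or empty: in the first case, a path in
$g_i(\Omega_u)$ that leaves $U$ can be rerouted alongside $\partial S$, and in
the second case $\Omega_{iu}$ is $g_i(\Omega_u)$ or empty.

Let $p$ be the period of $\theta_\pm$ and $w$ their common itinerary. The rays
$\theta_\pm$ land at fixed points $z_\pm$ of $f^p$. The orbits of these rays
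and of $z_\pm$ stay in $U$. So $\Omega_u$ contains both rays and both landing
points when $w$ begins with $u$, and correspondingly for the shifts of $w$.

Choose $k$ so large, that the itinerary of $x$ differs from each of the $p$
shifts of $w$ within the first $k$ symbols. If $iu$ has length $\ge k$ and is
the beginning of a shift of $w$, then $g_i(\Omega_u)$ meets $U$ but not
$\partial S$, so $g_i(\Omega_u)=\Omega_{iu}$\,. Therefore
$g=g_{w_1}\circ\dots\circ g_{w_p}$ maps the hyperbolic domain
$\Omega=\Omega_{w_1\dots w_k}$ onto $\Omega_{w_1\dots w_{k+p}}\subset\Omega$.
It fixes $z_-$ and $z_+$\,, and its iterates move the points of the ray
$\theta_-$ towards $z_-$\,. By the Schwarz--Pick Lemma, $z_-$ is attracting for
$g$ and is its only fixed point. So the rays $\theta_\pm$ land together at a
repelling point of $f$, and (W2) gives $c\in W$. \mybox

\subsection{Continuity on the Mandelbrot set} \label{4cont}
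Let $A_n(c)$ be the set of angles $\theta\in[0,\,1)$, such that for every wake
$W$ of period $\le n$,
\[ \theta\in[\theta_-\,,\,\theta_+) \quad\Leftrightarrow\quad c\in W \ . \]
To describe it, let $I$ be the arc of the smallest wake of period $\le n$
containing $c$, or $I=(0,\,1)$ if there is none. Among the wakes of period
$\le n$ with $I_W\subsetneq I$, call the maximal ones \emph{adjacent} to $c$.
They do not contain $c$. All of these arcs have distinct endpoints, so
$\overline{A_n(c)}$ is obtained from $\overline I$ by removing the open arcs of
the adjacent wakes. In particular, it contains the endpoints of $I$ and the
angles of all adjacent wakes.

\begin{prop}[Parameters and angles in the same wakes] \label{Psame}
For $c\in\M$ and every $\phi\in\overline{A_n(c)}$ we have
$|\Bt(c)-\Bc(\phi)|\le\eps_n$\,.
\end{prop}

\textbf{Proof:} 1. The integer in (\ref{eqnu}) counts the angles in
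$(0,\,\theta]$ whose period divides $j$. By (W1) these periodic angles come in
pairs, so its parity is that of the number of arcs
$[\theta_-\,,\,\theta_+)\ni\theta$ with period dividing $j$;
cf.~\cite{intadr}. Thus $\nu_1,\dots,\nu_n$ are constant on $A_n(c)$. By
Theorem~\ref{Tangle}, $\Bc$ varies by at most $\eps_n$ on
$\overline{A_n(c)}$. It remains to enclose $\Bt(c)$ between two values of $\Bc$
on this set.

2. The right endpoint of $I$ gives a lower bound, by Lemma~\ref{Llow} or by
$\Bc(0)=0$.

3. For the upper bound, take $\RP$ and $\theta\in\overline I$ from
Lemma~\ref{Lpairs}. By $(**)$, the pairs in $\RP$ are $\theta$-leaves, so
$\Bt(c)\le\Bc(\theta)$. This is enough if $\theta\in\overline{A_n(c)}$.

Otherwise $\theta\in I_W$ for an adjacent wake $W$. The aperiodic
$\theta$-leaves in $\RP$ form a forward-invariant subfamily of full dimension,
and by Lemma~\ref{Lwake}.2 none of them meets the chord $\theta_-\theta_+$\,.
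Suppose the $c$-arc of one of them omits $\theta_+$\,. This leaf separates
$\theta$ from $\theta_+$\,, so it has an endpoint in $I_W$\,, and then both.
Hence its $c$-arc is $(x,\,y)$ with $\theta_-<x<\theta<y<\theta_+$\,. Now
Lemma~\ref{Lforce} gives $c\in W$, a contradiction. So $(**)$ applies to
$\theta'=\theta_+\in\overline{A_n(c)}$, and $\Bt(c)\le\Bc(\theta_+)$. \mybox

\begin{thm}[Continuity on $\M$, Jung and Dudko--Schleicher] \label{Tparam}
The biaccessibility dimension $\Bt(c)$ is continuous on $\M$, and it is
constant on every component of the interior.
\end{thm}

\textbf{Proof:} Fix $c\in\M$ and $n$. The boundary of a wake meets $\M$ in its
root only. So unless $c$ is the root of a wake of period $\le n$, we have
$A_n(c')=A_n(c)$ for all $c'$ close to $c$. If $c$ is the root of such a wake
$W$, then $W$ is unique and adjacent to $c$. For $c'$ close to $c$, either
$A_n(c')=A_n(c)$ again, or $W$ is the smallest wake of period $\le n$
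containing $c'$. In the latter case $\theta_+$ belongs to the closures of both
sets. So Proposition~\ref{Psame} gives $|\Bt(c')-\Bt(c)|\le2\eps_n$ for all
$c'\in\M$ close to $c$. On a component of the interior, $A_n(c)$ is constant
for every $n$, which gives the second claim. \mybox

\begin{rmk}[Monotonicity and impressions]
1. Lemma~\ref{Llow} and Proposition~\ref{Psame} show that $\Bt(c)$ is the
supremum of $\Bc(\theta_+)$ over all wakes containing $c$, or $0$ if there is
none. So $\Bt$ is non-decreasing along every vein.

2. The comparison of $A_n(c')$ with $A_n(c)$ applies to $c'\notin\M$ as well.
If the external angle of $c'$ is not periodic, it belongs to $A_n(c')$. Letting
$c'\to c$ and then $n\to\infty$ shows $\Bt(c)=\Bc(\theta)$ whenever $c$ is in
the impression of the parameter ray $\theta$. This recovers the identity of
\cite{bs} and \cite[Theorem~4.3]{jung}.
\end{rmk}

\section{Core entropy on veins} \label{5}
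The following relation is well known \cite{bs, tio1, jung}. Its usual proof is
included, with Lemma~\ref{Lpairs} showing that ray pairs are iterated to the
tree.

\begin{prop}[Entropy and dimension, Thurston] \label{Pthu}
If $f_c$ is topologically finite, then $h(c)=\log2\cdot\Bt(c)$.
\end{prop}

\textbf{Proof:} The set $X=\gamma_c^{-1}(T_c)$ is compact and forward invariant.
By (T1), all but finitely many of its angles occur in ray pairs, so
$\dim X\le\Bt(c)$. Conversely, iterate a pair in $\RP$. The length of its
shorter arc $(x,\,y)$ is doubled until it exceeds $1/4$. Then $(2x,\,2y)$ is the
longer arc of the next pair. By Lemma~\ref{Lpairs}.1, the sector over this arc
contains $0$ and omits $c$. Since $T_c$ connects $0$ to $c$ within $\K_c$\,, this
pair lands on $T_c$\,. So the angles of $\RP$ lie in $\bigcup F^{-j}(X)$, and
$\dim X=\Bt(c)$.

By (T1)--(T3), the entropy of $f_c$ on $T_c\cap\partial\K_c$ is
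$\log2\cdot\dim X$. Every orbit in the interior of $\K_c$ converges to a cycle,
so an ergodic measure on $T_c$ with positive entropy is supported on
$T_c\cap\partial\K_c$\,. By the variational principle, the entropy on $T_c$ is
the same. \mybox

\begin{thm}[Continuity on all veins, Jung] \label{Tvein}
Let $v$ be any vein of $\M$. On $\overline v$ we have
$h(c)=\log2\cdot\Bt(c)$, and both the core entropy and the biaccessibility
dimension are continuous. More generally, $h(c)$ is continuous on the set of
all topologically finite parameters.
\end{thm}

\textbf{Proof:} By Proposition~\ref{Pthu}, $h$ is the restriction of
$\log2\cdot\Bt$\,, which is continuous on $\M$ by Theorem~\ref{Tparam}. Using
the tree of the center within a hyperbolic component gives the same value,
since $\Bt$ is constant there. \mybox

\end{document}
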